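\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title[Homeomorphism groups relative to closed sets]{Homotopy types of homeomorphism groups of 2-manifolds relative to arbitrary closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mob}{\textup{M\"ob}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ex}{ex}
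\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Let $M$ be a connected 2-manifold, $X$ an arbitrary closed subset of $M$, and $\cH_X(M)_0$ the identity component, in the compact-open topology, of the group of homeomorphisms of $M$ fixing $X$ pointwise. We prove that $\cH_X(M)_0$ is always an ANR and determine its homotopy type. It is contractible as soon as $X$ has three points, and it is then homeomorphic to $\ell_2$ unless $X=M$. This removes from Yagasaki's classification the hypothesis that $X$ is a compact subpolyhedron, and it proves a conjecture of B\'eguin, Crovisier and Le Roux.
\end{abstract}

\maketitle

\section{Introduction}

Yagasaki \cite{Ya} determined the homotopy type of the identity component of the homeomorphism group of a noncompact 2-manifold relative to a compact subpolyhedron, following the work of Hamstrom \cite{Ha} on compact 2-manifolds. Here we solve the same problem relative to any closed set. Let $M$ be a 2-manifold, which may be noncompact or nonorientable and may have boundary, and let $X$ be a closed subset of $M$. We write $\cH_X(M)$ for the group of homeomorphisms of $M$ that fix every point of $X$. It carries the compact-open topology, and $\cH_X(M)_0$ is the connected component of the identity. The symbols $\bD^2$, $\bS^n$, $\mathbb P^2$, $\mathbb T^2$, $\mathbb K^2$ and $\mathbb M$ stand for the closed unit disk, the $n$-sphere, the projective plane, the torus, the Klein bottle and the compact M\"obius band.

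\begin{theorem}\label{main}
Let $M$ be a connected $2$-manifold and $X$ any closed subset of $M$. Then $\cH_X(M)_0$ is an ANR, and its homotopy type is as follows.
\begin{itemize}
\item[(i)] $\cH_X(M)_0\simeq\bS^1$ if $(M,X)$ is homeomorphic to one of the noncompact pairs $(\bR^2,\emptyset)$, $(\bR^2,1pt)$, $(\bS^1\times\bR,\emptyset)$, $(\bS^1\times[0,1),\emptyset)$, $(\mathbb P^2\setminus 1pt,\emptyset)$, or to one of the compact pairs $(\bD^2,\emptyset)$, $(\bD^2,0)$, $(\bS^1\times[0,1],\emptyset)$, $(\mathbb M,\emptyset)$, $(\bS^2,1pt)$, $(\bS^2,2pts)$, $(\mathbb P^2,1pt)$, $(\mathbb K^2,\emptyset)$.
\item[(ii)] $\cH_X(M)_0\simeq SO(3)$ for $(\bS^2,\emptyset)$ and $(\mathbb P^2,\emptyset)$, and $\cH_X(M)_0\simeq\mathbb T^2$ for $(\mathbb T^2,\emptyset)$.
\item[(iii)] $\cH_X(M)_0$ is contractible for every other pair, in particular whenever $X$ has at least three points.
\end{itemize}
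\end{theorem}

\begin{corollary}\label{hilbert}
If $X\neq M$, then $\cH_X(M)_0$ is homeomorphic to $\bS^1\times\ell_2$, $SO(3)\times\ell_2$, $\mathbb T^2\times\ell_2$ or $\ell_2$, according to its homotopy type.
\end{corollary}

For compact subpolyhedra $X$ these statements are known (Fact \ref{known} below), and we use that case in the proof. In Theorem \ref{main} the set $X$ need not be compact or locally connected, and it may have infinitely many components and complementary domains. The theorem is not obtained by applying \cite{Ya} to $M\setminus X$, because an isotopy of $M\setminus X$ need not extend over $X$.

The closest earlier work on general closed sets is that of B\'eguin, Crovisier and Le Roux \cite{BCL}, which describes path components. For $\partial M=\emptyset$ they proved that a homeomorphism is isotopic to the identity rel $X$ if it is so rel every finite subset of $X$. They deduced that the group $\cH^+_X(\bR^2)$ of orientation preserving elements of $\cH_X(\bR^2)$ is path connected when $X$ is connected, and they conjectured that it is contractible when $X$ has more than one point \cite[\S1.2]{BCL}. Theorem \ref{main} confirms this.

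\begin{corollary}\label{conj}
If $X$ is a closed connected subset of $\bR^2$ with more than one point, then $\cH_X^+(\bR^2)$ is contractible. It is homeomorphic to $\ell_2$ unless $X=\bR^2$.
\end{corollary}

The argument of \cite{Ya} rests on principal bundles over spaces of embeddings of polyhedra. We construct instead a global retraction between homeomorphism groups.

\begin{theorem}\label{retract}
Let $K\subset X$ be closed subsets of a connected $2$-manifold $M$, and assume that $K$ has at least three points. Then there is a retraction $r:\cH_K(M)_0\to\cH_X(M)_0$ such that $r(hg)=r(h)g$ for all $h\in\cH_K(M)_0$ and $g\in\cH_X(M)_0$. The projection $\cH_K(M)_0\to\cH_K(M)_0/\cH_X(M)_0$ is a trivial principal bundle over an AR.
\end{theorem}

The retraction has the form $r(h)=\sigma(h)^{-1}h$, where $\sigma(h)$ equals $h$ on $X$ and is given on each complementary domain by the barycentric extension of Douady and Earle \cite{DE}. This use of the barycentric extension comes from the theory of quasiconformal maps: see Earle and McMullen \cite{EM}, and the Douady--Earle section for the Teichm\"uller space of a closed set \cite{JM, DFM}. There, continuity along $X$ comes from bounds on the dilatation. Our main task is to prove that for an arbitrary homeomorphism $h$, with no such bound, $\sigma(h)(x)$ is jointly continuous in $h$ and $x$. We do this for the disk in Section 3, and we pass to all 2-manifolds in Section 4. The method of following boundary points of a moving domain through its uniformizing map is taken from the work of Oversteegen and Tymchatyn \cite{OT} and of Hoehn, Oversteegen and Tymchatyn \cite{HOT} on extending isotopies of plane continua and of uniformly perfect compacta.

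\section{Preliminaries}

Manifolds are separable and metrizable. We write $\cl$, $\Int$ and $\Fr$ for closure, interior and frontier of a subset, and $\cH(M)=\cH_\emptyset(M)$. This is a separable, completely metrizable topological group. ANR and AR mean absolute neighborhood retract and absolute retract for metrizable spaces. A space is an AR if and only if it is a contractible ANR, and a retract of an AR is an AR. The separable infinite-dimensional Hilbert space is denoted by $\ell_2$.

We begin with the known part of Theorem \ref{main}.

\begin{fact}\label{known}
Theorem \ref{main} holds when $X$ is a compact subpolyhedron for some triangulation of $M$, in particular when $X$ is finite or empty.
\end{fact}

For noncompact $M$ this is \cite[Theorem 1.1, Corollary 1.1]{Ya}. For compact $M$ see \cite{Kn, Ha1, Ha2, Ha, LM} and \cite[Fact 2.1, Lemma 2.1]{Ya}. We also need the standard exchange of marked points for punctures.

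\begin{lemma}\label{puncture}
Let $X$ be a closed subset of a connected $2$-manifold $M$ and let $F\subset X$ be finite. Then restriction is an isomorphism of topological groups $\cH_X(M)_0\to\cH_{X\setminus F}(M\setminus F)_0$.
\end{lemma}

\begin{proof}
Put $M'=M\setminus F$. Restriction $\cH_X(M)\to\cH_{X\setminus F}(M')$ is a continuous injective homomorphism. We show that it is an embedding onto an open subgroup, which implies the lemma.

Let $f_n\to\id$ in $\cH_{X\setminus F}(M')$ and let $a\in F$. Take small concentric closed coordinate disks $D\subset\Int D'$ about $a$ (half disks if $a\in\partial M$) with $D'\cap F=\{a\}$. For large $n$ we have $f_n(\Fr D)\subset\Int D'$ and $f_n^{-1}(\Fr D')\cap D=\emptyset$. The connected set $f_n^{-1}(M'\setminus\Int D')$ then misses $\Fr D$ and has a point outside $D$, so it misses $D$. Hence $f_n(D\setminus\{a\})\subset D'\setminus\{a\}$. Since $f_n$ is proper, $f_n(x)\to a$ as $x\to a$. The same holds for $f_n^{-1}$. Thus $f_n$ extends to an element of $\cH_X(M)$ for large $n$. The extensions converge to $\id$, because $D'$ can be taken arbitrarily small.
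\end{proof}

The remaining preliminaries come from function theory. Let $\Delta\subset\bC$ be the open unit disk, so that $\bD^2=\Delta\cup\bS^1$, and let $m$ be normalized Lebesgue measure on $\bS^1$. Diameters are Euclidean. Let $\Mob$ be the group of holomorphic and antiholomorphic automorphisms of $\Delta$, acting on $\bD^2$, and let $\Mob^+$ be its holomorphic subgroup. A \emph{uniformizing map} of a domain $U\subset\Delta$ is a holomorphic covering map $\Delta\to U$. It is unique up to precomposition with $\Mob^+$.

For a holomorphic $f:\Delta\to\Delta$, let $A_f$ be the set of $\zeta\in\bS^1$ at which the radial limit $f^*(\zeta)=\lim_{t\to1}f(t\zeta)$ exists.

\begin{fact}[{\cite[Chapter 2]{CL}}]\label{fatou}
Let $f:\Delta\to\Delta$ be holomorphic and nonconstant.
\begin{itemize}
\item[(1)] (Fatou) $m(A_f)=1$.
\item[(2)] (F. and M. Riesz) Every level set of $f^*$ has measure zero.
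\item[(3)] (Lindel\"of) If $f$ tends to $w$ along a path in $\Delta$ ending at $\zeta\in\bS^1$, then $\zeta\in A_f$ and $f^*(\zeta)=w$.
\end{itemize}
\end{fact}

\begin{fact}[Hejhal \cite{Hej}; see also {\cite[\S2.1]{HOT}}]\label{hejhal}
Let $p_n$ and $p$ be uniformizing maps of domains $U_n$ and $U$ in $\Delta$, with $p_n'(0)>0$, $p'(0)>0$ and $p_n(0)\to p(0)$. Assume that each compact subset of $U$ lies in $U_n$ for all large $n$, and that each domain which contains $p(0)$ and lies in infinitely many $U_n$ is contained in $U$. Then $p_n\to p$ locally uniformly.
\end{fact}

FitzGerald, Rodin and Warschawski \cite{FRW} (see also \cite{Je}) proved that among continua of given diameter in $\bD^2$, an arc of $\bS^1$ has the least harmonic measure at $0$. By the minimum principle this has the following consequence.

\begin{fact}\label{harm}
Let $u\geq0$ be superharmonic on $\Delta$, and let $u\geq T>0$ on a path connected set $E\subset\Delta$. Then $u(0)\geq T\diam E/2\pi$.
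\end{fact}

The next fact holds because the modular function is a holomorphic function of $e^{i\pi\tau}$ with a simple zero at the origin.

\begin{fact}[{\cite[Chapter 7]{Ah}}]\label{modular}
The modular function $\lambda$ is a holomorphic covering map from the upper half plane onto $\bC\setminus\{0,1\}$. There is $T_0>0$ such that, for every $T\geq T_0$, it restricts to a covering map from $\{\operatorname{Im}\tau>T\}$ onto a punctured neighborhood $V_T\subset\Delta$ of $0$.
\end{fact}

\begin{fact}[Douady--Earle \cite{DE}]\label{de}
There is a continuous map $\ex:\cH(\bS^1)\to\cH(\bD^2)$ such that
\begin{itemize}
\item[(1)] $\ex(\phi)$ extends $\phi$, and $\ex(\id)=\id$;
\item[(2)] $\ex(\alpha\phi\beta)=\alpha\ex(\phi)\beta$ for $\alpha,\beta\in\Mob$;
\item[(3)] $\ex(\phi)(0)=0$ if and only if $\int_{\bS^1}\phi\,dm=0$.
\end{itemize}
\end{fact}

No quasisymmetry is assumed in Fact \ref{de}. Finally, monotonicity gives the following elementary statement.

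\begin{fact}\label{monotone}
If $\phi_n$ and $\phi$ are orientation preserving homeomorphisms of $\bS^1$ and $\phi_n\to\phi$ pointwise on a dense set, then $\phi_n\to\phi$ uniformly.
\end{fact}

\section{Straightening homeomorphisms relative to a closed set}

Write $\cH_\partial=\cH_{\bS^1}(\bD^2)$. Its elements preserve orientation, and its topology is that of uniform convergence. In this section $Y$ is any compact set with $\bS^1\subset Y\subset\bD^2$.

\begin{theorem}\label{straight}
There is a continuous map $S:\cH_\partial\to\cH_\partial$ such that, for every $h\in\cH_\partial$,
\begin{itemize}
\item[(1)] $S(h)=h$ on $Y$, and $S(\id)=\id$;
\item[(2)] $S(hg)=S(h)$ for every $g\in\cH_Y(\bD^2)_0$;
\item[(3)] $S(\gamma h\gamma^{-1})=\gamma S(h)\gamma^{-1}$ for every $\gamma\in\Mob$ with $\gamma(Y)=Y$.
\end{itemize}
\end{theorem}

To define $S(h)$ on a component $U$ of $\Delta\setminus Y$, we lift $h:U\to h(U)$ to the universal coverings, take boundary values, and extend them barycentrically. Lemmas \ref{small}--\ref{trivial} show that the boundary values exist, depend continuously on $h$, and are not affected by $\cH_Y(\bD^2)_0$. The key to continuity along $Y$ is Lemma \ref{dense}. Seen from a point close to a nonisolated point $y\in Y$, a lifted neighborhood of $y$ reaches the circle at infinity in a nearly dense set. That set may have measure zero, but it still determines the approximate position of the barycenter, since the boundary values are monotone.

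We start with a quantitative form of Koebe's lemma. It replaces the Gehring--Hayman inequality used in \cite{HOT}, and it requires no hypothesis on $Y$.

\begin{lemma}\label{small}
Let $f:\Delta\to\Delta$ be holomorphic with $f'(0)\neq0$. Let $w\in\bD^2$ and $0<\delta<2$, and let $E\subset\Delta$ be a path connected set on which $|f-w|\leq\delta$. Then
\[
\text{\rm(a)}\ \ \diam E\leq 6\pi\,\frac{\log(2/|f(0)-w|)}{\log(2/\delta)},\qquad
\text{\rm(b)}\ \ \diam E\leq 6\pi\,\frac{\log(4/|f'(0)|)}{\log(2/\delta)}.
\]
\end{lemma}

\begin{proof}
The function $u=\log(2/|f-w|)$ is nonnegative and superharmonic, and $u\geq\log(2/\delta)$ on $E$. Given $|z|\leq1/2$, take $\alpha\in\Mob^+$ with $\alpha(0)=z$. Then $|\alpha'|\leq3$ on $\Delta$, so $\diam\alpha^{-1}(E)\geq\frac13\diam E$. Fact \ref{harm}, applied to $u\circ\alpha$, gives
\[ \diam E\cdot\log(2/\delta)\leq6\pi\,u(z). \]
For (a) take $z=0$. For (b) take $z$ with $|z|=1/2$ and $|f(z)-w|\geq|f'(0)|/2$, which exists by Cauchy's estimate.
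\end{proof}

Let $h\in\cH_\partial$, let $U\subset\Delta$ be a domain, and let $p$ and $q$ be uniformizing maps of $U$ and $h(U)$. A \emph{$(p,q)$-lift} of $h$ is a homeomorphism $\hat h$ of $\Delta$ with $q\hat h=hp$. Such lifts exist and preserve orientation. For simply connected $U$, the next lemma is the classical action of $h$ on prime ends. A general study of the boundary behavior of uniformizing maps can be found in \cite{FJ}.

\begin{lemma}\label{extend}
Every $(p,q)$-lift $\hat h$ extends to a homeomorphism of $\bD^2$. Its boundary map $\phi$ satisfies $\phi(A_p)=A_q$ and $q^*\phi=hp^*$ on $A_p$.
\end{lemma}

\begin{proof}
After changing $q$ by an element of $\Mob^+$, we may assume that $\hat h(0)=0$. Let $R_\zeta=\{t\zeta:0\leq t<1\}$. For $\zeta\neq\zeta'$, let $[\zeta,\zeta']$ be the positively oriented closed arc of $\bS^1$ from $\zeta$ to $\zeta'$, and let $\Sigma(\zeta,\zeta')\subset\Delta$ be the open sector over this arc.

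Let $\zeta\in A_p$. As $t\to1$ we have $q\hat h(t\zeta)\to hp^*(\zeta)$. By Lemma \ref{small}(b), $\hat h(t\zeta)$ converges to a point $\phi(\zeta)$, which lies on $\bS^1$ since $\hat h$ is proper. By Fact \ref{fatou}(3),
\begin{equation}\label{radial}
\phi(\zeta)\in A_q\quad\text{and}\quad q^*\phi(\zeta)=hp^*(\zeta).
\end{equation}

The function $\phi:A_p\to A_q$ is injective. Indeed, suppose that $\phi(\zeta)=\phi(\zeta')=\xi$ with $\zeta\neq\zeta'$. Then $\hat h(R_\zeta\cup R_{\zeta'})\cup\{\xi\}$ is a Jordan curve meeting $\bS^1$ only at $\xi$. Its inner domain is a component of $\Delta\setminus\hat h(R_\zeta\cup R_{\zeta'})$, say $\hat h(\Sigma(\zeta,\zeta'))$. Hence $\phi\equiv\xi$ on $A_p\cap[\zeta,\zeta']$. By \eqref{radial}, $p^*$ is constant on this set, contrary to Fact \ref{fatou}(1),(2).

Thus for distinct $\zeta,\zeta'\in A_p$, the set $\hat h(R_\zeta\cup R_{\zeta'})$ is a crosscut of $\Delta$ with distinct end points, and it divides $\Delta$ into two Jordan domains. Since $\hat h$ preserves orientation,
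\begin{equation}\label{sector}
\bS^1\cap\cl\hat h(\Sigma(\zeta,\zeta'))=[\phi(\zeta),\phi(\zeta')].
\end{equation}
In particular $\phi$ preserves the cyclic order.

The same arguments apply to $\hat h^{-1}$. So for distinct $\xi,\xi'\in A_q$, the domain $\hat h^{-1}(\Sigma(\xi,\xi'))$ is bounded by a crosscut and a nondegenerate arc of $\bS^1$. If $\zeta\in A_p$ is interior to that arc, this domain contains a terminal segment of $R_\zeta$, and therefore $\phi(\zeta)\in[\xi,\xi']$. As $A_q$ is dense, so is $\phi(A_p)$. Being a bijection between dense subsets of $\bS^1$ that preserves the cyclic order, $\phi:A_p\to\phi(A_p)$ extends to an orientation preserving homeomorphism $\phi$ of $\bS^1$.

Let $z_n\in\Delta$ tend to $\zeta_0\in\bS^1$. If $\zeta,\zeta'\in A_p$ and $\zeta_0$ is interior to $[\zeta,\zeta']$, then all limit points of $\hat h(z_n)$ lie in $[\phi(\zeta),\phi(\zeta')]$ by \eqref{sector}. Hence $\hat h(z_n)\to\phi(\zeta_0)$. So $\hat h\cup\phi$ is a continuous bijection of $\bD^2$, hence a homeomorphism. The last assertion follows from \eqref{radial} for $\hat h$ and for $\hat h^{-1}$.
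\end{proof}

In the next two lemmas we fix a component $U$ of $\Delta\setminus Y$ and a uniformizing map $p$ of $U$, and we put $a=p(0)$. For $h\in\cH_\partial$, let $p_h$ be the uniformizing map of $h(U)$ with $p_h(0)=h(a)$ and $p_h'(0)>0$. Let $\hat h$ be the $(p,p_h)$-lift of $h$ fixing $0$, and let $\phi_h$ be its boundary map.

\begin{lemma}\label{cont}
If $h_n\to h$ in $\cH_\partial$, then $p_{h_n}\to p_h$ locally uniformly and $\phi_{h_n}\to\phi_h$ uniformly.
\end{lemma}

\begin{proof}
Since $h_n^{-1}\to h^{-1}$, each compact subset of $h(U)$ lies in $h_n(U)$ for large $n$. Let $V$ be a domain that contains $h(a)$ and lies in infinitely many $h_n(U)$. For $y\in\Fr U$ we have $h_n(y)\notin h_n(U)$ and $h_n(y)\to h(y)$, so $h(y)\notin V$. Hence $V\subset h(U)$. Fact \ref{hejhal} now gives $p_{h_n}\to p_h$.

Fix $\zeta\in A_p$. We first show that
\begin{equation}\label{inner}
\hat h_n(t\zeta)\to\hat h(t\zeta)\quad\text{for each }t\in[0,1).
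\end{equation}
Let $\rho>0$ be so small that, for $0\leq s\leq t$, the closed disk $D_s$ of radius $\rho$ about $\hat h(s\zeta)$ lies in $\Delta$ and $p_h$ is injective on it. Then $|p_h-hp(s\zeta)|$ has a positive lower bound on $\Fr D_s$, independent of $s$. By Rouch\'e's theorem, for large $n$ and all $s\in[0,t]$, the equation $p_{h_n}(w)=h_np(s\zeta)$ has exactly one solution $w_n(s)\in D_s$. This solution is continuous in $s$, and $w_n(0)=0$. By uniqueness of path lifting, $w_n(s)=\hat h_n(s\zeta)$. Since $\rho$ is arbitrarily small, \eqref{inner} follows.

The maps $h_n$ are equicontinuous, so $h_np(t\zeta)\to h_np^*(\zeta)$ as $t\to1$, uniformly in $n$. Also $\inf_n p_{h_n}'(0)>0$. By Lemma \ref{small}(b), $\hat h_n(t\zeta)\to\phi_{h_n}(\zeta)$ as $t\to1$, uniformly in $n$. Together with \eqref{inner}, this gives $\phi_{h_n}(\zeta)\to\phi_h(\zeta)$. Now apply Fact \ref{monotone}.
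\end{proof}

\begin{lemma}\label{trivial}
Every $g\in\cH_Y(\bD^2)_0$ satisfies $g(U)=U$ and has a $(p,p)$-lift whose boundary map is the identity.
\end{lemma}

\begin{proof}
Put $\cG=\cH_Y(\bD^2)_0$. The orbit $\cG a$ is a connected subset of $\Delta\setminus Y$, so $g(U)=U$ for all $g\in\cG$. Let $Q$ be the group of orientation preserving $\psi\in\cH(\bS^1)$ with $\psi(A_p)=A_p$ and $p^*\psi=p^*$. Since $p$ is a covering map, $p^*(A_p)\subset\Fr U\subset Y$. By Lemma \ref{extend}, the boundary map of every $(p,p)$-lift of every $g\in\cG$ belongs to $Q$. In particular $Q$ contains the deck group $\Lambda$ of $p$, as a discrete subgroup. The boundary maps of the $(p,p)$-lifts of $g$ form one coset $\theta(g)\in Q/\Lambda$.

The map $\theta:\cG\to Q/\Lambda$ is continuous. To see this, let $g_n\to g$ and write $p_g=p\alpha$ with $\alpha\in\Mob^+$. Choose $a_n\in p^{-1}(g_n(a))$ with $a_n\to\alpha(0)$. Define $\alpha_n\in\Mob^+$ by $\alpha_n(0)=a_n$ and $p'(a_n)\alpha_n'(0)>0$. Then $p_{g_n}=p\alpha_n$ and $\alpha_n\to\alpha$. The maps $\alpha_n\hat g_n$ and $\alpha\hat g$ are $(p,p)$-lifts of $g_n$ and $g$, and $\alpha_n\phi_{g_n}\to\alpha\phi_g$ by Lemma \ref{cont}.

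For $\zeta\in A_p$, the orbit $Q\zeta$ lies in a level set of $p^*$. By Fact \ref{fatou}(2) it contains no arc, so it is zero-dimensional. By Fact \ref{monotone}, evaluation on a countable dense subset of $A_p$ embeds $Q$ in a product of such orbits. Hence $Q$ is zero-dimensional. As $\Lambda$ is discrete, $Q/\Lambda$ is a regular Hausdorff space locally homeomorphic to $Q$, so it too is zero-dimensional. Since $\cG$ is connected, $\theta(g)=\theta(\id)=\Lambda$ for all $g\in\cG$.
\end{proof}

\begin{lemma}\label{dense}
Let $y$ be a nonisolated point of $Y$ and let $\rho>0$. Let $p_n$ be uniformizing maps of components of $\Delta\setminus Y$ with $p_n(0)\to y$. For large $n$, let $\Omega_n$ be the component of $\{z\in\Delta:|p_n(z)-y|<\rho\}$ containing $0$, and put $Z_n=\bS^1\cap\cl\Omega_n$. Then for each $\eta\in(0,1)$ and all large $n$, every point of $\bS^1$ is within distance $2\eta$ of a point of $Z_n$.
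\end{lemma}

\begin{proof}
The functions $p_n-y$ are uniformly bounded, have no zeros, and tend to $0$ at the origin. By the theorems of Montel and Hurwitz they tend to $0$ locally uniformly. Thus, for large $n$,
\begin{equation}\label{bigdisk}
\{|z|\leq1-\eta\}\subset\Omega_n.
\end{equation}

Since $p_n$ is a local diffeomorphism, $L_n=\{z\in\Delta:|p_n(z)-y|=\rho\}$ is a (possibly empty) 1-manifold without boundary, closed in $\Delta$. It contains no circle, because $\log|p_n-y|$ is harmonic and nonconstant on $\Delta$. So the closure of every component of $L_n$ meets $\bS^1$.

We claim that for large $n$ all components of $L_n$ have diameter at most $\eta$. In the notation of Fact \ref{modular}, let $T=2\pi T_0/\eta$. As $y$ is not isolated, there is $y'\in Y\setminus\{y\}$ such that the circle $\{|w|=|y'-y|/\rho\}$ lies in $V_T$. The holomorphic function
\[ k_n=\frac{y'-y}{p_n-y} \]
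omits $0$ and $1$ on $\Delta$, and it maps $L_n$ into $V_T$. Suppose that a component $\ell$ of $L_n$ has diameter greater than $\eta$. Choose a holomorphic lift $\tilde k_n$ of $k_n$ through $\lambda$ that sends one point of $\ell$ into $\{\operatorname{Im}\tau>T\}$. By path lifting, $\operatorname{Im}\tilde k_n>T$ on all of $\ell$. Fact \ref{harm} gives $\operatorname{Im}\tilde k_n(0)>T\eta/2\pi=T_0$. Hence $|k_n(0)|<1$, that is, $|p_n(0)-y|>|y'-y|$. This fails for large $n$, which proves the claim.

Now let $n$ be large and $\zeta\in\bS^1$. If the radius ending at $\zeta$ lies in $\Omega_n$, then $\zeta\in Z_n$. Otherwise this radius contains a point $b\in L_n\cap\cl\Omega_n$, and $|b-\zeta|<\eta$ by \eqref{bigdisk}. Let $\ell$ be the component of $L_n$ through $b$. Each point of $L_n$ has a neighborhood that $L_n$ divides into two half disks, on exactly one of which $|p_n-y|<\rho$. So $\ell\cap\cl\Omega_n$ is open and closed in $\ell$, and therefore $\ell\subset\cl\Omega_n$. Any point of $\bS^1\cap\cl\ell$ then belongs to $Z_n$ and is within $2\eta$ of $\zeta$.
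\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
(I) \emph{The construction.} Let $h\in\cH_\partial$. Put $S(h)=h$ on $Y$. For a component $U$ of $\Delta\setminus Y$, choose uniformizing maps $p$ of $U$ and $q$ of $h(U)$, and a $(p,q)$-lift $\hat h$ with boundary map $\phi$. Conjugation by $\hat h$ is an isomorphism between the deck groups of $p$ and $q$. By Fact \ref{de}(2), $\ex(\phi)$ is equivariant with respect to the same isomorphism. Hence the formula
\begin{equation}\label{def}
S(h)\circ p=q\circ\ex(\phi)\quad\text{on }\Delta
\end{equation}
defines an orientation preserving homeomorphism $S(h):U\to h(U)$. Any other choice of $(p,q,\hat h)$ has the form $(p\alpha,q\beta,\beta^{-1}\nu\hat h\alpha)$, where $\alpha,\beta\in\Mob^+$ and $\nu$ is a deck transformation of $q$. By Fact \ref{de}(2) it gives the same map. The homotopy from $\hat h$ to $\ex(\phi)$ along hyperbolic geodesics is equivariant, so
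\begin{equation}\label{homotopic}
S(h)|_U\text{ and }h|_U\text{ are homotopic as maps }U\to h(U).
\end{equation}

We have defined a bijection $S(h)$ of $\bD^2$, and (1) is clear. For (2), compose $\hat h$ with the lift of $g$ given by Lemma \ref{trivial}. The result is a $(p,q)$-lift of $hg$ with boundary map $\phi$. For (3), compute $S(\gamma h\gamma^{-1})$ on $\gamma(U)$ from the triple $(\gamma p\kappa,\gamma q\kappa,\kappa\hat h\kappa)$, where $\kappa$ is the identity if $\gamma\in\Mob^+$ and is complex conjugation otherwise, and use Fact \ref{de}(2).

It remains to prove that
\begin{equation}\label{joint}
h_n\to h\text{ in }\cH_\partial,\quad z_n\to y\text{ in }\bD^2\quad\Longrightarrow\quad S(h_n)(z_n)\to S(h)(y).
\end{equation}
This will show that each $S(h)$ is continuous, hence belongs to $\cH_\partial$, and that $S$ is continuous. We distinguish three positions of $y$.

(II) \emph{The case $y\notin Y$.} On the component $U$ containing $y$ we have $S(h)p=p_h\ex(\phi_h)$, and likewise for $h_n$. So \eqref{joint} follows from Lemma \ref{cont} and the continuity of $\ex$.

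(III) \emph{The case where $y$ is an isolated point of $Y$.} Let $D\subset\Delta$ be a closed round disk centered at $y$ with $D\cap Y=\{y\}$, and let $c$ be its positively oriented boundary. Let $U$ be the component of $\Delta\setminus Y$ containing $D\setminus\{y\}$.

Consider any $f\in\cH_\partial$. By \eqref{homotopic}, the Jordan curves $S(f)(c)$ and $f(c)$ have the same winding number about each point of $\bC\setminus f(U)$. This number is $1$ at $f(y)$ and $0$ at the other points. So $S(f)(c)$ is the positively oriented boundary of a closed Jordan disk $D_f$ with $D_f\setminus f(U)=\{f(y)\}$. Since $S(f):U\to f(U)$ is an orientation preserving homeomorphism, it maps $D\setminus\{y\}$ onto $D_f\setminus\{f(y)\}$. Passing to one-point compactifications, we see that $S(f):D\to D_f$ is a homeomorphism.

Let $B$ be an open round disk centered at $h(y)$. By what we have just proved, $D$ can be chosen with $S(h)(c)\subset B$. By (II), $S(h_n)\to S(h)$ uniformly on $c$. So for large $n$ we have $S(h_n)(c)\subset B$, and hence $S(h_n)(D)=D_{h_n}\subset B$. This proves \eqref{joint}.

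(IV) \emph{The case where $y$ is a nonisolated point of $Y$.} Put $w_n=S(h_n)(z_n)$, and suppose that \eqref{joint} fails. After passing to a subsequence, $|w_n-h(y)|\geq\varepsilon$ for some $\varepsilon\in(0,1)$ and all $n$. Since $h_n(z_n)\to h(y)$ and $S(h_n)=h_n$ on $Y$, we may assume that each $z_n$ lies in a component $U_n$ of $\Delta\setminus Y$.

Choose a uniformizing map $p_n$ of $U_n$ with $p_n(0)=z_n$, a uniformizing map $q_n$ of $h_n(U_n)$, and a $(p_n,q_n)$-lift $\hat h_n$ with boundary map $\phi_n$. Replacing $(q_n,\hat h_n)$ by $(q_n\beta,\beta^{-1}\hat h_n)$ for a suitable $\beta\in\Mob^+$, we arrange that $\ex(\phi_n)(0)=0$. By \eqref{def} and Fact \ref{de}(3),
\begin{equation}\label{balanced}
q_n(0)=w_n\quad\text{and}\quad\int_{\bS^1}\phi_n\,dm=0.
\end{equation}

Choose $\delta\in(0,1)$ with $6\pi\log(2/\varepsilon)\leq\frac12\log(2/\delta)$. Then choose $\rho>0$ such that $|h_n(z)-h(y)|\leq\delta$ for all large $n$ and all $z\in\bD^2$ with $|z-y|<\rho$. Let $\Omega_n$ and $Z_n$ be as in Lemma \ref{dense}. Since $q_n\hat h_n=h_np_n$, we have $|q_n-h(y)|\leq\delta$ on $\hat h_n(\Omega_n)$. Lemma \ref{small}(a) gives $\diam\hat h_n(\Omega_n)\leq1/2$. By Lemma \ref{extend}, $\diam\phi_n(Z_n)\leq1/2$.

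For large $n$ the set $Z_n$ is nonempty. Pick $\xi_n\in\phi_n(Z_n)$. The set
\[ I_n=\phi_n^{-1}\bigl(\{\xi\in\bS^1:|\xi-\xi_n|>1/2\}\bigr) \]
is an arc, since $\phi_n$ is a homeomorphism, and it misses $Z_n$. So $m(I_n)\to0$ by Lemma \ref{dense}. But \eqref{balanced} gives
\[ 1=\Bigl|\int_{\bS^1}(\phi_n-\xi_n)\,dm\Bigr|\leq\frac12+2m(I_n), \]
a contradiction for large $n$.
\end{proof}

\section{The homotopy types of the identity components of relative homeomorphism groups}

We now prove the results of Section 1. Let $M$ be a connected 2-manifold and $X$ a closed subset. If $X$ has at most two points, Theorem \ref{main} is contained in Fact \ref{known}. In the other case we fix a three-point set $F\subset X$ and transfer Theorem \ref{straight} to $M$.

\begin{proposition}\label{sigma}
There is a continuous map $\sigma:\cH_F(M)_0\to\cH_F(M)_0$ such that $\sigma(\id)=\id$, $\sigma(h)=h$ on $X$, and $\sigma(hg)=\sigma(h)$, for all $h\in\cH_F(M)_0$ and $g\in\cH_X(M)_0$.
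\end{proposition}

Put $M'=M\setminus F$. If $\partial M=\emptyset$, let $N=M'$ and $\iota=\id_N$. Otherwise let $N$ be the double of $M'$ along $\partial M'$, and let $\iota$ be the reflection exchanging the two halves. In both cases $N$ is obtained by deleting at least three points from a connected 2-manifold without boundary, so $\pi_1(N)$ is a nonabelian free group.

The next two lemmas are of a familiar kind; compare \cite{Ta}. We include proofs because $N$ may be nonorientable and of infinite type, and because we need symmetry under $\iota$ and continuity in parameters.

\begin{lemma}\label{first}
There is a covering map $\pi:\Delta\to N$ such that the deck group $\Gamma$ and all lifts of $\iota$ lie in $\Mob$, and the limit set of $\Gamma$ is $\bS^1$.
\end{lemma}

\begin{proof}
Give $N$ a smooth structure for which $\iota$ is smooth, and take a proper smooth $\iota$-invariant function $u:N\to[0,\infty)$. Choose disjoint intervals $[a_i,b_i]\subset u(N)$ of regular values with $a_i<b_i$ and $a_i\to\infty$, and put $C_i=u^{-1}(a_i)$. The gradient lines of $u$ for an invariant metric identify $u^{-1}([a_i,b_i])$ equivariantly with $C_i\times[0,i]$. Give this set an invariant product metric in which $C_i$ has total length $1$. Extend these metrics over $N$ and average under $\iota$.

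Let $\chi_i$ equal $1$ on $\{u\leq a_i\}$, equal $0$ on $\{u\geq b_i\}$, and be affine in the second coordinate on $C_i\times[0,i]$. It has compact support, and its Dirichlet integral is $1/i$.

As $\pi_1(N)$ is nonabelian and free, the universal covering of $N$ with the lifted conformal structure is $\Delta$. This gives $\pi$, with $\Gamma$ and the lifts of $\iota$ in $\Mob$. Suppose that the limit set is not $\bS^1$. The group $\Gamma$ is torsion free and acts properly discontinuously off its limit set. So there are $t_0\in(0,1)$ and a nondegenerate compact interval $J$ such that $\pi$ is injective and proper on $W=\{te^{i\vartheta}:t_0\leq t<1,\ \vartheta\in J\}$. For large $j$, the function $\chi_j\pi|_W$ equals $1$ for $t=t_0$ and vanishes for $t$ near $1$. The Cauchy--Schwarz inequality on radial segments and the conformal invariance of the Dirichlet integral give
\[ \frac{|J|}{\log(1/t_0)}\leq\iint_W|\nabla(\chi_j\pi)|^2\leq\frac1j, \]
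which is impossible for large $j$.
\end{proof}

\begin{lemma}\label{centralizer}
Let $\mathcal C\subset\cH(\Delta)$ be the group of homeomorphisms that commute with every element of $\Gamma$. Extension by the identity on $\bS^1$ is a continuous homomorphism $\mathcal C\to\cH_\partial$.
\end{lemma}

\begin{proof}
It suffices to show that $f_n(z_n)\to\zeta$ whenever $f_n\to f$ in $\mathcal C$ and $z_n\in\Delta$ tends to $\zeta\in\bS^1$. Since $f_n^{-1}\to f^{-1}$, the sequence $f_n(z_n)$ has no limit point in $\Delta$.

The limit set of $\Gamma$ is $\bS^1$, so the pairs of fixed points of hyperbolic elements of $\Gamma\cap\Mob^+$ are dense in $\bS^1\times\bS^1$ \cite[\S5.3]{Be}. Hence $\zeta$ is interior to an arbitrarily short closed arc $I$ whose ends are those of the axis $\ell$ of some hyperbolic $\gamma\in\Gamma$. Let $P$ be the component of $\Delta\setminus\ell$ adjacent to $I$, and let $P'$ be the other one. The $f_n$ commute with $\gamma$ and converge uniformly on a fundamental segment of $\ell$. So there is $R$ such that every $f_n$ moves every point of $\ell$ a hyperbolic distance at most $R$.

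The set $O$ of points at hyperbolic distance greater than $R$ from $P$ is connected and misses $f_n(\ell)$. Thus it lies in $f_n(P)$ or in $f_n(P')$. Choose $\gamma_k\in\Gamma$ with $\gamma_k(0)\to\xi\in\bS^1\setminus I$. For fixed $n$, the points $f_n(\gamma_k(0))=\gamma_k(f_n(0))$ also tend to $\xi$, so they lie in $O\cap f_n(P')$ for large $k$. Therefore $f_n(P)\cap O=\emptyset$ for all $n$. Since $z_n\in P$ for large $n$, all limit points of $f_n(z_n)$ lie in $\bS^1\cap\cl(\Delta\setminus O)=I$. As $I$ is arbitrarily short, $f_n(z_n)\to\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sigma}]
Put $X'=X\setminus F$. By Lemma \ref{puncture} we may replace the groups $\cH_F(M)_0\supset\cH_X(M)_0$ by $\cG=\cH(M')_0\supset\cH_{X'}(M')_0$. By Fact \ref{known}, $\cG$ is an AR. In particular it is simply connected and locally path connected.

For $h\in\cG$, let $h_N\in\cH(N)$ be $h$ itself if $N=M'$, and the double of $h$ otherwise. The map $\cG\times\Delta\to N$, $(h,z)\mapsto h_N\pi(z)$, has a unique continuous lift $(h,z)\mapsto\tilde h(z)\in\Delta$ with $\widetilde{\id}=\id$. Let $\Gamma'\subset\Mob$ be the group of all lifts of $\id_N$ and $\iota$. Uniqueness of lifts on connected spaces shows that $\widetilde{hg}=\tilde h\tilde g$ and that $\tilde h\gamma=\gamma\tilde h$ for $\gamma\in\Gamma'$. By Lemma \ref{centralizer}, we may regard $h\mapsto\tilde h$ as a continuous homomorphism $\cG\to\cH_\partial$.

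The set
\[ Y=\bS^1\cup\pi^{-1}(X'\cup\iota(X')) \]
is compact and $\Gamma'$-invariant. Let $S$ be the map given by Theorem \ref{straight} for this $Y$. By Theorem \ref{straight}(3), $S(\tilde h)$ commutes with $\Gamma'$. So it induces a homeomorphism of $N$ that commutes with $\iota$, depends continuously on $h$, and is the identity for $h=\id$. If $N$ is a double, this homeomorphism preserves the fixed point set $\partial M'$ of $\iota$, and it preserves each half because $\cG$ is connected.

Let $\sigma(h)$ be its restriction to $M'$. Then $\sigma:\cG\to\cH(M')$ is continuous and $\sigma(\id)=\id$, so $\sigma(\cG)\subset\cG$. By Theorem \ref{straight}(1), $\sigma(h)=h$ on $X'$.

Finally, for $z\in Y\cap\Delta$, the map $g\mapsto\tilde g(z)$ sends the connected group $\cH_{X'}(M')_0$ into the discrete set $\pi^{-1}(\pi(z))$, so its value is always $z$. Hence $g\mapsto\tilde g$ maps $\cH_{X'}(M')_0$ into $\cH_Y(\bD^2)$, and by connectedness into $\cH_Y(\bD^2)_0$. Theorem \ref{straight}(2) now gives $\sigma(hg)=\sigma(h)$.
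\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{retract}]
As noted above, we may assume that $X$ contains a three-point set $F$. For $h\in\cH_F(M)_0$ put
\[ r(h)=\sigma(h)^{-1}h. \]
Then $r$ is a continuous map into $\cH_X(M)$ with $r(\id)=\id$, so its image lies in $\cH_X(M)_0$. For $g\in\cH_X(M)_0$ we have $r(hg)=r(h)g$, and in particular $r(g)=g$. Thus $\cH_X(M)_0$ is a retract of $\cH_F(M)_0$, which is an AR by Fact \ref{known}. So $\cH_X(M)_0$ is an AR. This proves Theorem \ref{main}.

For Theorem \ref{retract}, choose $F\subset K$ and restrict $r$ to $\cH_K(M)_0$. The element $\sigma(h)=h\,r(h)^{-1}$ lies in the coset $h\cH_X(M)_0$ and depends only on that coset. So $\sigma$ induces a continuous section of the projection, and
\[ \cH_K(M)_0\longrightarrow\bigl(\cH_K(M)_0/\cH_X(M)_0\bigr)\times\cH_X(M)_0,\qquad h\longmapsto\bigl(h\cH_X(M)_0,\,r(h)\bigr), \]
is an equivariant homeomorphism. The coset space is a factor of the AR $\cH_K(M)_0$, and hence is an AR.
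\end{proof}

As in \cite{Ya}, the passage from the homotopy type to the topological type uses two results of infinite-dimensional topology.

\begin{fact}\label{infinite}
(1) (\cite{DT}) A separable, completely metrizable topological group that is an ANR and is not locally compact is an $\ell_2$-manifold.

(2) (\cite{Hen}) Homotopy equivalent separable $\ell_2$-manifolds are homeomorphic.
\end{fact}

\begin{proof}[Proof of Corollary \ref{hilbert}]
The group $\cH_X(M)_0$ is closed in $\cH(M)$, so it is separable and completely metrizable. It is an ANR by Theorem \ref{main}. Since $X\neq M$, there is a closed disk in $M\setminus(X\cup\partial M)$. The homeomorphisms supported in this disk form a closed subgroup of $\cH_X(M)$ isomorphic to $\cH_\partial$. This subgroup is connected by the Alexander trick and is not locally compact. Hence $\cH_X(M)_0$ is not locally compact, and it is an $\ell_2$-manifold by Fact \ref{infinite}(1). Now apply Theorem \ref{main} and Fact \ref{infinite}(2).
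\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The group $\cH^+_X(\bR^2)$ is open and closed in $\cH_X(\bR^2)$, and it is path connected by \cite[\S1.2]{BCL}. So it equals $\cH_X(\bR^2)_0$. A connected subset of the plane with more than one point is infinite, so Theorem \ref{main}(iii) and Corollary \ref{hilbert} apply.
\end{proof}

\end{document}
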